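\documentclass{amsart}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary to Theorem 1}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Bounds for Non-intersecting Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x)$ be the largest number of pairwise disjoint arithmetic progressions
with distinct moduli in $[2,x]$, and let
$L(c,x)=e^{c\sqrt{\log x\log\log x}}$. We give a short elementary proof that
\[
\frac{x}{L(1+o(1),x)}\ \le\ f(x)\ \le\ \frac{x}{L(1/2+o(1),x)}.
\]
This contains Croot's theorem, both for general and for square-free moduli.
The upper bound rests on one application of the Cauchy--Schwarz inequality.
With H\"older's inequality in its place, the same argument gives the sharp
estimate $f(x)=x/L(1+o(1),x)$.
\end{abstract}

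\maketitle

\section{Introduction}

Call a set $Q$ of integers $q\ge2$ \emph{admissible} if there are residues
$a_q$ for which the progressions $a_q \pmod q$, $q\in Q$, are pairwise
disjoint. We write $f(x)$ for the largest size of an admissible subset of
$[2,x]$, and $\psi(x,y)$ for the number of positive integers $n\le x$ with no
prime factor exceeding $y$. Put
\[
L(c,x):=\exp\bigl(c\sqrt{\log x\log\log x}\bigr),\qquad
H:=1+\log x,\qquad z:=\frac{\sqrt{\log x}}{\log\log x}.
\]

Erd\H{o}s and Szemer\'edi \cite{ES} showed that $f(x)=o(x)$. Croot \cite{Cr}
proved that
\begin{equation}\label{croot}
\frac{x}{L(\sqrt2+o(1),x)}\ <\ f(x)\ <\ \frac{x}{L(1/6-o(1),x)},
\end{equation}
and that $1/6$ may be replaced by $1/2$ when the moduli are square-free. Chen
\cite{Ch} obtained $1/2$ for all moduli. De la Bret\`eche, Ford and Vandehey
\cite{BFV} reached the constants $1$ and $\sqrt3/2$, and conjectured that $1$
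is the truth. A proof of their conjecture has been given by Ho \cite{Ho} (see
the account in \cite{FS}); as we understand it, that proof combines the method
of \cite{BFV} with the Kahn--Kalai theorem of Park and Pham \cite{PP}.

The upper bounds in \cite{Cr,Ch,BFV} come from an iteration, which passes
again and again to a subfamily with a common divisor and a common residue. It
requires control of the number of prime factors of the moduli, and extra work
for prime powers. Our proof has no iteration and treats all moduli alike.
The only facts about the distribution of primes that it uses are the estimates
of Chebyshev and Mertens,
\[
\pi(2u)-\pi(u)\gg \frac{u}{\log u}\quad(u\ge2),\qquad
\sum_{p\le x}\frac1p\ll\log\log x .
\]
The second of these shows that
\begin{equation}\label{mertens}
\exp\Bigl(2z\sum_{p\le x}\frac1p\Bigr)=L(o(1),x).
\end{equation}
For $\psi$ we need only an upper bound, which Rankin's trick \cite{Ra}
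supplies.

\begin{lemma}\label{smooth}
We have $\psi(x,L(1,x))\le x/L(1/2+o(1),x)$.
\end{lemma}

\begin{proof}
Let $y=L(1,x)$ and define $\eta$ by $y^\eta=z$. Then
$\eta\sim\frac12\sqrt{\log\log x/\log x}$, so $x^\eta=L(1/2+o(1),x)$, and
$0<\eta<1/2$ for large $x$. Each $n$ counted by $\psi(x,y)$ has
$(x/n)^{1-\eta}\ge1$. Since $(1-u)^{-1}\le e^{2u}$ for $0\le u\le3/4$, and
$p^\eta\le z$ for $p\le y$,
\[
\psi(x,y)\le x^{1-\eta}\prod_{p\le y}(1-p^{\eta-1})^{-1}
\le x^{1-\eta}\exp\Bigl(2z\sum_{p\le y}\frac1p\Bigr).
\]
Now apply \eqref{mertens}.
\end{proof}

We next prove the lower bound. The construction is in substance that of
\cite{BFV}, which refines the one in \cite{ES}: the residue modulo each prime
factor names the next prime factor. Fix $c>1$, let
$R=\lfloor(2/c)\sqrt{\log x/\log\log x}\rfloor$, and define $w$ by
$2^Rw^{R(R+1)/2}=x$. Then $\log w\sim(c^2/2)\log\log x$, so that
\[
(2w)^R=L(c+o(1),x)\qquad\text{and}\qquad \frac{w}{R\log w}\to\infty .
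\]
By Chebyshev's estimate, for large $x$ and each $1\le j\le R$ we can choose a
set $P_j$ of exactly $\lceil w^{j-1}\rceil$ primes in $(w^j,2w^j]$. These sets
are disjoint. Label the members of each one $0,1,2,\dots$. For every product
$q=p_1\cdots p_R\le x$ with $p_j\in P_j$, choose $a_q$ so that
\[
a_q\equiv\text{the label of }p_{j+1}\pmod{p_j}\qquad(1\le j<R).
\]
The set $P_1$ has one element, and the label of $p_{j+1}$ is less than
$w^j<p_j$. Any integer in $a_q\pmod q$ therefore determines $p_2,p_3,\dots,p_R$
in turn, and so it lies in no other of these progressions. Hence
$f(x)\ge w^{R(R-1)/2}=x/(2w)^R$. As $c>1$ was arbitrary,
\begin{equation}\label{lower}
f(x)\ \ge\ \frac{x}{L(1+o(1),x)}.
\end{equation}

The upper bound comes from the following inequality.

\begin{theorem}\label{main}
Let $x,y\ge3$. If $Q\subseteq[2,x]$ is admissible and every $q\in Q$ has a
prime factor greater than $y$, then
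\[
\sum_{q\in Q}\frac1q\ \le\ \frac{H^3}{\sqrt y}.
\]
\end{theorem}

\begin{corollary}
\[
f(x)\ \le\ \frac{x}{L(1/2+o(1),x)}.
\]
\end{corollary}

Indeed, take $y=L(1,x)$. An admissible subset of $[2,x]$ has at most
$\psi(x,y)$ members with no prime factor above $y$, and by Theorem \ref{main}
it has at most $xH^3/\sqrt y$ others. The Corollary follows from Lemma
\ref{smooth}. Together with \eqref{lower}, it gives \eqref{croot} and Croot's
square-free bound, as well as Chen's theorem.

Section II thus completes the proof of Croot's theorem. In Section III, which
is not needed for that purpose, we show that the same argument recovers Ho's
result.

\begin{theorem}\label{sharp}
We have $f(x)=x/L(1+o(1),x)$.
\end{theorem}

Two ingredients of Section II are borrowed. Filaseta, Ford, Konyagin, Pomerance
and Yu \cite[Lemmas 3.1 and 3.2]{FFKPY}, working on covering systems, average
over a residue class modulo the smooth parts of the moduli and bound a second
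moment by a sum of reciprocals of least common multiples. Croot \cite{Cr} uses
the fact that if no two of a set of integers are coprime, then the few primes
dividing one of them account for all the rest; the cutoff $L(1,x)$ is also his.
What appears to be new is that the first device lets one use the second just
once, on the large primes only.

\section{Proof of Theorem 1}

Factor each $q\in Q$ as $q=s_qm_q$, where the primes dividing $s_q$ are at most
$y$ and those dividing $m_q$ exceed $y$. By hypothesis $m_q>1$. Let $N$ be the
least common multiple of the $s_q$. Choose $n$ uniformly at random modulo $N$,
write $\E$ for the expectation, and define
\begin{align*}
r(n,m)&:=\#\{q\in Q:\ m_q=m,\ \ a_q\equiv n\!\!\pmod{s_q}\},\\
M(n)&:=\{m:\ r(n,m)>0\}.
\end{align*}
The congruence $a_q\equiv n\pmod{s_q}$ has probability $1/s_q$, and so
\begin{equation}\label{mean}
\sum_{q\in Q}\frac1q=\E\sum_{m\in M(n)}\frac{r(n,m)}{m}.
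\end{equation}
We claim two things:

\medskip
A. For every $m$, we have $\E\,r(n,m)^2\le H^3$.

\smallskip
B. For every $n$, we have $\sum_{m\in M(n)}1/m\le H^2/y$.

\medskip\noindent
Granting these, and recalling that $\sum_{m\le x}1/m\le H$, we apply the
Cauchy--Schwarz inequality to \eqref{mean} and obtain
\[
\Bigl(\sum_{q\in Q}\frac1q\Bigr)^2
\le\Bigl(\sum_{m\le x}\frac{\E\,r(n,m)^2}{m}\Bigr)
   \Bigl(\E\sum_{m\in M(n)}\frac1m\Bigr)
\le H^4\cdot\frac{H^2}{y},
\]
which is the theorem.

Claim A uses only that the moduli are distinct. Those with $m_q=m$ have
distinct values of $s_q$. A congruence modulo $s$ and a congruence modulo $s'$
hold together with probability at most $1/[s,s']$, where the brackets denote
the least common multiple. Writing $s=du$ and $s'=dv$ with $d=\gcd(s,s')$, we
get
\[
\E\,r(n,m)^2\le\sum_{s,s'\le x}\frac1{[s,s']}
\le\sum_{d,u,v\le x}\frac1{duv}\le H^3 .
\]

Claim B uses that the progressions are disjoint. Suppose that $m,m'\in M(n)$
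are coprime, and let $q,q'$ be moduli counted by $r(n,m)$ and $r(n,m')$. Then
$q\ne q'$, because $m>1$. As $N,m,m'$ are pairwise coprime, there is an integer
$b$ with
\[
b\equiv n\pmod N,\qquad b\equiv a_q\pmod m,\qquad b\equiv a_{q'}\pmod{m'}.
\]
This $b$ lies in both $a_q\pmod q$ and $a_{q'}\pmod{q'}$, which is impossible.
So if $M(n)$ is nonempty and we fix $m_0\in M(n)$, then every member of $M(n)$
is a multiple of some prime $p\mid m_0$. There are at most $\log x$ such
primes, each greater than $y$. Therefore
\begin{equation}\label{star}
\sum_{m\in M(n)}\frac1m\le\sum_{p\mid m_0}\frac1p\sum_{v:\ pv\in M(n)}\frac1v
\le\frac Hy\cdot H .
\end{equation}
This proves B, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem 2}

From now on $x$ is large, prime factors are counted with multiplicity, and
$\Omega(v)$ is the number of prime factors of $v$. A higher moment improves the
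exponent of $y$ in Theorem \ref{main}, and each further large prime factor
saves about a factor of $z$.

\begin{lemma}\label{holder}
Fix an integer $t\ge2$. Let $j\ge1$ and $y\ge z^2$. If $Q\subseteq[2,x]$ is
admissible and every $q\in Q$ has at least $j$ prime factors greater than $y$,
then
\[
\sum_{q\in Q}\frac1q\ \le\ \frac{L(o(1),x)}{(yz^j)^{1-1/t}},
\]
uniformly in $j$, $y$ and $Q$.
\end{lemma}

\begin{proof}
We keep the notation of Section II and strengthen A and B.

Given $s_1,\dots,s_t\le x$, and a nonempty set $I\subseteq\{1,\dots,t\}$, let
$d_I$ be the product of $p$ over all prime powers $p^e$, $e\ge1$, for which
$\{i:p^e\mid s_i\}=I$. Then $s_i=\prod_{I\ni i}d_I$ and
$[s_1,\dots,s_t]=\prod_Id_I$. In particular, the $2^t-1$ numbers $d_I$ are at
most $x$ and determine the $s_i$. As in A, it follows that
\[
\E\,r(n,m)^t\le\sum_{s_1,\dots,s_t\le x}\frac1{[s_1,\dots,s_t]}\le H^{2^t-1}.
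\]

Each $v$ in \eqref{star} now has $\Omega(v)\ge j-1$, and all its prime factors
lie in $(y,x]$. Inserting the factor $z^{\Omega(v)-j+1}\ge1$, and using
\eqref{mertens} and $z/y\le3/4$, we find that
\[
\sum_{m\in M(n)}\frac1m
\le\frac Hy\,z^{1-j}\prod_{y<p\le x}\Bigl(1-\frac zp\Bigr)^{-1}
\le\frac{L(o(1),x)}{yz^j}.
\]
H\"older's inequality, applied to \eqref{mean}, gives
\[
\sum_{q\in Q}\frac1q
\le\Bigl(\sum_{m\le x}\frac{\E\,r(n,m)^t}{m}\Bigr)^{1/t}
   \Bigl(\E\sum_{m\in M(n)}\frac1m\Bigr)^{1-1/t}.
\]
The first factor is at most $H^{2^t/t}=L(o(1),x)$, and the lemma follows.
\end{proof}

To prove Theorem \ref{sharp}, let $Q\subseteq[2,x]$ be admissible. Fix $0<c<1$
and $t\ge2$, and now put $R=\lfloor2c\sqrt{\log x/\log\log x}\rfloor$. Since
$\log z\sim\frac12\log\log x$, we have
\[
z^R=L(c+o(1),x)\qquad\text{and}\qquad z^{R^2/2}=x^{c^2+o(1)}.
\]
For $1\le j\le R-2$, let $Q_j$ consist of those $q\in Q$ having at least $j$
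prime factors greater than $z^{R-j}$. Lemma \ref{holder} with $y=z^{R-j}$ shows
that
\[
|Q_1\cup\dots\cup Q_{R-2}|\le Rx\,\frac{L(o(1),x)}{z^{R(1-1/t)}}
=\frac{x}{L(c(1-1/t)+o(1),x)}.
\]

Suppose that $q\in Q$ lies in no $Q_j$. Then for each $j\le R-2$ its $j$th
largest prime factor, if there is one, is at most $z^{R-j}$. Write $q=uv$,
where $u$ is the product of the $R-2$ largest prime factors of $q$, or $u=q$ if
there are fewer. Then
\[
u\le z^{(R-1)+\dots+2}\le z^{R^2/2},
\]
and $v$ has no prime factor greater than $z^2$. The exponent of each prime in
$v$ takes at most $2H$ values, so there are at most $(2H)^{z^2}=x^{o(1)}$
choices for $v$. Hence there are at most $x^{c^2+o(1)}$ such $q$, which is
negligible because $c<1$. We conclude that
\[
f(x)\le\frac{x}{L(c(1-1/t)+o(1),x)}.
\]
Since $c$ may be taken arbitrarily close to $1$ and $t$ arbitrarily large, this
and \eqref{lower} prove Theorem \ref{sharp}. \qed

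\end{document}
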